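\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist{nosep,leftmargin=2.7em}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\capa}{\operatorname{Cap}}
\newcommand{\dto}{\Rightarrow}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title[A sharp Brownian web invariance principle]{A sharp Brownian web invariance principle:\\ Disturbance flows, capacity, and pruned webs}
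\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which localized disturbance flows converge to the Brownian web in the path-Hausdorff topology, on the line and on the circle. The answer is given by a deterministic capacity $\cc_n$ of the disturbance map. The limit is the Brownian web if and only if $\cc_n\to0$, and it is the forward full Brownian web if and only if $\cc_n\to\infty$. Chen, Li, Procaccia and Zong proved convergence to the Brownian web under a small-gap bound and a finite covering condition. We show that the first hypothesis can be dropped and that a weakening of the second, with an optimal bound on the number of points, is necessary and sufficient. In a critical window we obtain a one-parameter family of limits between the two webs. As an application, we identify the limits of the harmonic measure flow of Hastings--Levitov$(0)$ and of its inverse for general symmetric particles. The main tool is a duality between gaps and lengths of preimages.
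\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Coalescing Brownian motions started from all space--time points \cite{Arr,TW} can be encoded as a compact set of paths in more than one way. The smallest choice is the Brownian web (BW) of \cite{FINR}, whose version on the circle is constructed in \cite{CMT}. The largest non-crossing choice is the forward full Brownian web of Fontes and Newman \cite{FN}, in which a path may run along a dual path before it joins the web. The motions of finitely many points do not distinguish the two.

Norris and Turner \cite{NT15} showed that compositions of small, localized, randomly placed monotone maps converge to the coalescing Brownian flow, in a topology that does not see this difference. Chen, Li, Procaccia and Zong \cite{CLPZ} then gave sufficient conditions for the set of all trajectories to converge to the BW. Their theorem leaves two questions.

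\smallskip
\textbf{Question 1:} \emph{Which condition on the disturbance is necessary and sufficient for convergence to the BW?}

\smallskip
\textbf{Question 2:} \emph{What can the limit be when this condition fails?}
\smallskip

We answer Question 1 for the whole class of flows considered in \cite{CLPZ}. For Question 2, we characterize convergence to the full web and find a continuum of intermediate limits.

\subsection{Main results I: necessary and sufficient conditions}
We use the setting of \cite[Section 1.1]{CLPZ}. Let $\Xi$ be $\R$ or $\T=\R/2\pi\Z$, with distance $d_\Xi$. Let $g_n:\R\to\R$ be non-decreasing and right-continuous, with $\Delta_n:=g_n-\id$ periodic of period $2\pi$ if $\Xi=\T$. Put $g_{n,\theta}:=g_n(\cdot-\theta)+\theta$, and let $\mathcal P_n$ be a Poisson process on $\R\times\Xi$ with intensity $\varrho_n\,dt\,d\theta$.

On $\T$, the map $\Phi^n_{s,t}:\R\to\R$ applies the $g_{n,\theta}$ attached to the points of $\mathcal P_n$ with times in $(s,t]$, in increasing order of time. On $\R$, we keep the standing assumption of \cite{CLPZ} that the flow exists. That is, the compositions restricted to $|\theta|\le R$ converge in probability as $R\to\infty$, locally uniformly in time for each starting point. The limit $\Phi^n$ is a jointly measurable cocycle of non-decreasing right-continuous maps, with adapted c\`adl\`ag trajectories and stationary independent increments. Set
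\[
K_n(h):=\varrho_n\int_\Xi\Delta_n(y)\Delta_n(y+h)\,dy .
\]

\begin{definition}[{\cite[Definition 1.1]{CLPZ}}]\label{def:ldf}
The $\Phi^n$ are \emph{localized disturbance flows} with limiting variance $\sigma^2\in(0,\infty)$ if $\int_\Xi\Delta_n=0$ (a symmetric principal value on $\R$) and
\begin{enumerate}[label=(L\arabic*)]
\item $\|\Delta_n\|_\infty\le j_n$ for a sequence $j_n\downarrow0$;
\item $K_n(0)\to\sigma^2$;
\item $\sup_{d_\Xi(h,0)\ge c_n}|K_n(h)|\to0$ whenever $c_n\downarrow0$ and $j_n=o(c_n)$.
\end{enumerate}
\end{definition}

Let $\X_n$ be the closure of the set of trajectories $\Phi^n_{s,\cdot}(x)$, $x\in\Xi$, $s\in n^{-1}\Z$, interpolated linearly between the times in $n^{-1}\Z$. Let $\W$ be the BW on $\Xi$ with variance rate $\sigma^2$, and $\W^{(0)}$ the corresponding forward full web (Definition~\ref{def:pruned}).

Write $\nabla_ag(y):=g(y+a)-g(y)$. For $a>0$ and $x\ge0$, define
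\begin{equation}\label{eq:kernel}
k_n(x,a):=\frac{\varrho_n}{a}
\begin{cases}
\int_\Xi(\nabla_ag_n(y)-x)_+\,dy,&x\ge a,\\[1mm]
\int_\Xi(x-\nabla_ag_n(y))_+\,dy,&x<a.
\end{cases}
\end{equation}
For $0<\delta\le\eta$, call a measure $m$ on $(0,\infty)$ \emph{admissible} for $[\delta,\eta]$ if $\int k_n(x,a)\,m(dx)\ge1$ for all $a\in[\delta,\eta]$. Let $\capa_n[\delta,\eta]$ be the infimum of the total mass $|m|$ of such measures, and put
\begin{equation}\label{eq:cap}
\capa_n(0,\eta]:=\sup_{0<\delta\le\eta}\capa_n[\delta,\eta],\qquad \cc_n:=\capa_n(0,j_n]\in[0,\infty].
\end{equation}
Thus $\cc_n$ is computed from a single disturbance and its rate.

\begin{definition}\label{def:FC}
The \emph{covering condition} holds if there are numbers $M_n\ge1$ with
\begin{equation}\label{eq:M}
\log M_n=o(j_n^{-2})
\end{equation}
and finite sets $\mathcal R_n\subset\Xi$, measurable with respect to the disturbances up to time $0$, such that $\P(|\mathcal R_n|>M_n)\to0$ and, for every $t>0$,
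\begin{equation}\label{eq:cover}
\sup_{x\in[0,1]}d_\Xi\bigl(\Phi^n_{0,t}(x),\Phi^n_{0,t}(\mathcal R_n)\bigr)\to0\quad\text{in probability.}
\end{equation}
\end{definition}

\begin{thm}\label{thm:main}
Let $\Phi^n$ be any localized disturbance flows on $\R$ or $\T$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The following are equivalent: \textup{(i)} $\X_n\dto\W$; \textup{(ii)} $\cc_n\to0$; \textup{(iii)} the covering condition holds.
\item $\X_n\dto\W^{(0)}$ if and only if $\cc_n\to\infty$.
\item If $\cc_n$ stays in a compact subset of $(0,\infty)$, no subsequential limit of $\X_n$ has the law of $\W$ or of $\W^{(0)}$.
\end{enumerate}
\end{thm}

Theorem 1.3 of \cite{CLPZ} derives (i) from their Assumption 1.2, which consists of a small-gap bound (I) and a finite covering condition (II). The constraints on the parameters there force $\log M_n=o(j_n^{-1/2})$, and (II) with $t_0=0$ and $A=[0,1]$ gives \eqref{eq:cover}. Hence the implication (iii)$\Rightarrow$(i) contains that theorem and shows that (I) is not needed. The bound \eqref{eq:M} is optimal: it cannot be replaced by $\log M_n\le cj_n^{-2}$ for any $c>0$ (Example~\ref{ex:round}).

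\subsection{Main results II: jumps, pruned webs and Hastings--Levitov(0)}
In concrete models the capacity can be estimated from the discontinuities of $g_n$. For $x\ge0$, let
\[
\lambda_n(x):=\varrho_n\sum_{p\in\Xi}\bigl(g_n(p)-g_n(p-)-x\bigr)_+ .
\]

\begin{thm}\label{thm:jump}
For localized disturbance flows there is $C<\infty$ such that, for all large $n$,
\[
\cc_n\le\frac1{\lambda_n(x)}+Cj_n^2\log\frac{4j_n}{x},\qquad 0<x\le j_n.
\]
If $\Delta_n$ has bounded variation on $\Xi$, which is automatic on $\T$, then $\cc_n\ge1/\lambda_n(0)$.
\end{thm}

\begin{corollary}\label{cor:fixed}
Let $\Xi=\R$ and let $g\ne\id$ generate a flow, with $g-\id$ bounded, square integrable and of zero drift. Take $g_n(y)=g(ny)/n$ and $\varrho_n=n^3$. Then $\X_n$ converges, either to $\W$ or to $\W^{(0)}$. The limit is $\W$ if $g$ has a discontinuity. It is $\W^{(0)}$ if $g-\id$ is continuous and of bounded variation.
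\end{corollary}

In the critical window, where $\lambda_n(0)$ is of order one, other limits appear. Mark the dual web at rate $\lambda$ along its paths, and allow a path of the full web to follow a dual path only along an unmarked stretch. This gives the \emph{pruned web} $\W^{(\lambda)}$ of Definition~\ref{def:pruned}, with $\W^{(\infty)}=\W$. We say that a flow has \emph{finite range} if $\Xi=\T$ or if $\Delta_n$ has bounded support.

\begin{thm}\label{thm:pruned}
Let $\Phi^n$ be localized disturbance flows of finite range such that the set of discontinuities of $g_n$ in $\Xi$ has diameter tending to zero. Suppose that, for some $\lambda\in[0,\infty]$ and $\delta_n\in(0,j_n]$,
\[
\lambda_n(0)\to\lambda,\qquad\lambda_n(\delta_n)\to\lambda,\qquad j_n^2\log\delta_n\to0 .
\]
Then $\X_n\dto\W^{(\lambda)}$. Every $\lambda\in[0,\infty]$ occurs, and different values give different laws.
\end{thm}

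We apply these results to Hastings--Levitov$(0)$, or HL$(0)$, with the particles of \cite[Section 4]{NT12}. Let $P_n\subset\{|z|>1\}$ be connected, with $1$ as a limit point. Suppose that its union with the closed unit disc is compact and locally connected, with simply connected complement in the sphere. Suppose also that $P_n$ is symmetric about the real axis and that
\[
1+\eps_n\in P_n\subset\{|z-1|\le\eps_n\},\qquad \eps_n\downarrow0 .
\]
The \emph{base} of $P_n$ is the arc $\{e^{i\theta}:|\theta|\le p_n\}$ of its limit points on the circle. Let $h_n$ be the boundary map, in angular coordinates, of the normalized conformal map that removes $P_n$; it is called $g^+$ in \cite{NT12}. It generates the harmonic measure flow, and its right-continuous inverse $h_n^\leftarrow$ generates the time reversal of that flow. Choose $\varrho_n$ so that $\varrho_n\int_\T(h_n-\id)^2=1$. Then $\varrho_n\asymp\eps_n^{-3}$.

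\begin{thm}\label{thm:HL}
With $\Xi=\T$ and $\sigma=1$, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $g_n=h_n$, then $\X_n\dto\W$.
\item If $g_n=h_n^\leftarrow$, then $\X_n$ converges if and only if $2\varrho_np_n$ has a limit $\lambda\in[0,\infty]$, and in that case $\X_n\dto\W^{(\lambda)}$.
\end{enumerate}
\end{thm}

So the inverse flow converges to the full web for slits and tangent discs, and to the BW for half-discs. The transition occurs when the base has width of order $\eps_n^3$.

\subsection{Proof strategy}
Every subsequential limit lies between $\W$ and $\W^{(0)}$. Whether it equals one of them is decided by the probability that the range of $\Phi^n_{0,t}$ meets a given interval.

\smallskip\noindent\textbf{Capacity.} An exact identity expresses this probability through the gap between two forward trajectories. For an admissible $m$, the convex function $\int(\cdot-x)_+\,m(dx)$ bounds the time that the size-biased gap spends near zero. Conversely, the discounted occupation measure of the length of a preimage is, after normalization, admissible. A scaling inequality for $k_n$ shows that each dyadic scale below $j_n$ costs capacity $O(j_n^2)$. This estimate replaces the small-gap bound and produces the threshold \eqref{eq:M}.

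\smallskip\noindent\textbf{Pruned webs.} In a flow of finite range, two backward trajectories merge exactly when both fall into one interval skipped by a jump. In the critical window these events converge to Poisson marks on the dual web.

\subsection{Related work and key contributions}
The closest result is \cite[Theorem 1.3]{CLPZ}. From that paper we use only tightness and finite-dimensional convergence, the latter going back to \cite{NT15}. The subsequent work \cite{Zong} proves rates of convergence at fixed times in a L\'evy distance, again under a small-gap coalescence hypothesis.

Fontes and Newman \cite{FN} introduced the full web, proved its maximality, and obtained it as the limit of flows of homeomorphisms. Freeman and Swart \cite{FS} developed a general theory of minimal and maximal non-crossing families. Section~\ref{S.web} adapts these ideas, and the sufficiency in Proposition~\ref{prop:range}(a) is a variant of the density criterion of \cite{NRS} and the dual criterion of \cite{SSS}. The identity in Lemma~\ref{lem:dual} is an instance of put--call duality, studied for Markov processes in \cite{Kol}. Poisson marking of the dual web by length comes from \cite{FINR06}.

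The new contributions are the capacity criterion, the optimal covering criterion, and the pruned webs as scaling limits. We do not classify all the limits that can arise in Theorem~\ref{thm:main}(c).

For HL$(0)$, general particles are treated in \cite{NT12} in the weak-flow topology. The path-Hausdorff results of \cite{CLPZ} concern slits and paths issued from the particles, including fingers and gaps, which we do not study. Theorem~\ref{thm:HL} concerns all trajectories. It lies outside the scope of \cite[Theorem 1.3]{CLPZ} even for slits, since the small-gap bound fails for every strictly increasing $g_n$.

\subsection{Structure of the paper}
Section~\ref{S.web} defines the limits and reduces convergence to hitting probabilities. Section~\ref{S.cap} proves Theorems~\ref{thm:main} and~\ref{thm:jump}, and Section~\ref{S.pruned} proves Theorem~\ref{thm:pruned}. Section~\ref{S.ex} treats HL$(0)$ and the examples. The appendix contains an approximation lemma for flows on the line.

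\smallskip\noindent\textbf{Convention.} For path collections, $\dto$ is convergence in law in the path-Hausdorff topology. On $\T$, paths and sets are identified with the family of all their lifts to $\R$. We write $s_n:=\lfloor ns\rfloor/n$ and $t_n:=\lfloor nt\rfloor/n$. All the proofs apply unchanged along subsequences.

\section{The Brownian web and the pruned webs}\label{S.web}

\subsection{Definitions}
We use the compactified path space of \cite[Section 2.1]{CLPZ} and the Hausdorff metric on its compact subsets. A path $\omega$ has a starting time $\sigma_\omega$, and it is the limit of its restrictions $\omega^s:=\omega|_{[s,\infty)}$ as $s\downarrow\sigma_\omega$. Convergence to a real-valued path with finite starting time means locally uniform convergence together with convergence of the starting times. Two paths \emph{cross} if each is strictly above the other at some time. For a collection $K$ and $s<t$, set
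\[
\xi_{s,t}(K):=\{\omega(t):\omega\in K,\ \sigma_\omega\le s\}\cap\R .
\]

Let $\mathbb D:=\pi\mathbb Q$ and $\mathcal D:=\mathbb D\times\mathbb Q$. Almost surely, each $z\in\mathcal D$ is the starting point of a unique path $\omega_z$ of $\W$ and a unique backward path $\hat\omega_z$ of the dual web. The two webs are the compact closures of these families, and their paths do not cross. Let $\beta^d$ be a Brownian motion with variance rate $2\sigma^2$, started at $d$ and absorbed at $0$, and also at $2\pi$ if $\Xi=\T$. Put $u(t,d):=\P(\beta^d_t>0)$, a continuous function of $t>0$ and $d\in[0,2\pi)$.

We need two standard facts, which also hold for the dual web; see \cite{FINR,SSS}.
\begin{enumerate}[label=(W\arabic*)]
\item For fixed $s<t$, the set $\xi_{s,t}(\W)$ is a.s.\ locally finite. It meets a given interval of length $d<2\pi$ with probability $u(t-s,d)$. In particular, it a.s.\ avoids a given point.
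\item For fixed $s<t$, a.s.\ exactly one path of $\W$ starts from each point of $\xi_{s,t}(\W)\times\{t\}$.
\end{enumerate}
On $\T$ they follow as on $\R$. The hitting probability comes from duality \cite[Theorem 2.4]{CMT}, and the bound $u(t,d)=O(d)$ gives local finiteness. Then (W2) holds because $\xi_{s,t}(\W)$ is countable and independent of the web after time $t$.

For $z=(x,t)\in\mathcal D$, let $\gamma_z$ be the path equal to $\hat\omega_z$ before time $t$ and to $\omega_z$ afterwards. The union of the graphs of the $\hat\omega_z$ in $\Xi\times\R$ carries a $\sigma$-finite measure $\ell$, which assigns to each path segment its duration.

\begin{definition}\label{def:pruned}
Let $0<\lambda<\infty$. Given $\W$, take a Poisson process of \emph{marks} with intensity $\lambda\ell$. For $z=(x,t)\in\mathcal D$, let $\tau_z$ be the largest time of a mark on $\hat\omega_z$. Put $\tau_z=-\infty$ if $\lambda=0$ and $\tau_z=t$ if $\lambda=\infty$. The \emph{pruned web} is
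\[
\W^{(\lambda)}:=\overline{\{\gamma_z^s:\ z\in\mathcal D,\ s\in\R,\ s\ge\tau_z\}} .
\]
\end{definition}

This set is compact, because the $\gamma_z$ inherit equicontinuity from the two webs. The set $\W^{(0)}$ is the forward full web of \cite{FN}, and $\W^{(\infty)}=\W$.

Call a path \emph{compatible} if it crosses no path of $\W$. A compatible path that takes an infinite value is constant. Such paths, and those starting at time $+\infty$, belong to $\W$, and we ignore them from now on.

\begin{lemma}\label{lem:compatible}
Almost surely, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Compatible paths do not cross each other. A compatible path that visits a point from which only one web path starts follows that path afterwards.
\item Each $\gamma_z$ is compatible. A compatible path that visits $z\in\mathcal D$ agrees with $\gamma_z$ on its time domain.
\item $\W^{(0)}$ is the set of all compatible paths.
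\end{enumerate}
\end{lemma}

\begin{proof}
(i) If two paths cross, a web path started strictly between them, at the earlier of the two times, crosses one of them. A compatible path through $(x,t)$ is trapped by web paths from $(x\pm\eps,t)$, and by compactness these accumulate only at web paths from $(x,t)$.

(ii) By (W1), a web path started before the time of $z$ misses $z$, so it stays on one side of $\gamma_z$. Thus $\gamma_z$ is compatible. A compatible path through $z=(x,t)$ lies between the paths $\gamma_{(x\pm\eps,t)}$, $\eps\in\mathbb D$, which converge to $\gamma_z$ as $\eps\downarrow0$.

(iii) Compatibility is a closed condition, so all paths of $\W^{(0)}$ are compatible. Conversely, let $\omega$ be compatible, with finite starting time $s$. The paths of $\W^{(0)}$ starting at time $s$ are totally ordered and comparable with $\omega$. By compactness, there is a largest one $\omega^-\le\omega$ and a smallest one $\omega^+\ge\omega$. If they differed, some $z\in\mathcal D$ would lie strictly between them, and $\gamma^s_z$ would contradict their choice. So $\omega\in\W^{(0)}$. Paths starting at $-\infty$ are limits of their restrictions.
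\end{proof}

\subsection{Convergence criteria}\label{SS.criteria}
The following result requires only Definition~\ref{def:ldf}.

\begin{proposition}[{\cite[Proposition 3.1, Corollary 3.3, Lemma 3.9]{CLPZ}}]\label{prop:known}
Finitely many trajectories of $\Phi^n$, interpolated or not, with convergent deterministic starting points converge in law to coalescing Brownian motions on $\Xi$ with variance rate $\sigma^2$. The $\X_n$ are non-crossing random compact sets and form a tight sequence.
\end{proposition}

Consequently, every subsequence has a further subsequence and a coupling in which $\X_n\to\X$ a.s.\ and the trajectory from $(x,t_n)$ converges to $\omega_z$ for every $z=(x,t)\in\mathcal D$. The limit $\X$ is closed and non-crossing, so Lemma~\ref{lem:compatible} gives
\begin{equation}\label{eq:sandwich}
\W\subset\X\subset\W^{(0)} .
\end{equation}

For $s<t$ and a bounded open interval $I$, let $H_n(s,t,I)$ be the event that $\Phi^n_{s_n,t_n}(\R)$ meets $I$. By the cocycle property, this is the event that $\xi_{s_n,t_n}(\X_n)$ meets $I$. Hausdorff convergence gives two implications.
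\begin{enumerate}[label=(R\arabic*)]
\item If some $\omega\in\X$ has $\sigma_\omega<s$ and $\omega(t)\in I$, then $H_n(s,t,I)$ holds for all large $n$.
\item If $H_n(s,t,I)$ holds infinitely often, then some $\omega\in\X$ has $\sigma_\omega=s$ and $\omega(t)\in\bar I$.
\end{enumerate}
The law of $\Phi^n$ is invariant under spatial translations; on $\R$ this is part of Lemma~\ref{lem:approx} below. Hence $\P(H_n(s,t,I))=u_n(t_n-s_n,|I|)$, where
\[
u_n(t,d):=\P\bigl(\Phi^n_{0,t}(\R)\cap(0,d)\ne\varnothing\bigr).
\]
By the cocycle property, $u_n$ is non-increasing in $t$.

\begin{proposition}\label{prop:range}
\textup{(a)} $\X_n\dto\W$ if and only if
\begin{equation}\label{eq:U}
\limsup_{n\to\infty}u_n(t,d)\le u(t,d)\qquad\text{for all }t>0,\ 0<d\le1 .
\end{equation}
\textup{(b)} $\X_n\dto\W^{(0)}$ if and only if $u_n(t,d)\to1$ for all $t>0$ and $0<d\le1$.
\end{proposition}

\begin{proof}
(a) If $\X_n\dto\W$, then (R2), (W1) and Fatou's lemma give \eqref{eq:U}.

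Conversely, assume \eqref{eq:U} and take a coupling as above. Apply (R1) at times $s'\downarrow s$ and use the continuity of $u$. For $|I|\le1$ this gives
\[
\P\bigl(\xi_{s,t}(\X)\cap I\neq\varnothing\bigr)\le u(t-s,|I|)=\P\bigl(\xi_{s,t}(\W)\cap I\ne\varnothing\bigr).
\]
Since $\W\subset\X$, the two events agree a.s. As $\xi_{s,t}(\W)$ is closed, $\xi_{s,t}(\X)=\xi_{s,t}(\W)$ a.s.\ for all rational $s<t$. By (W2) and Lemma~\ref{lem:compatible}(i), every $\omega\in\X$ satisfies $\omega^t\in\W$ for all rational $t>\sigma_\omega$. Hence $\X=\W$.

(b) The set $\xi_{-1,t}(\W^{(0)})$ is dense for rational $t>0$, so necessity follows from (R1). Conversely, suppose $u_n\to1$. Then each event $H_n(s,t,I)$ a.s.\ occurs infinitely often. By (R2) and compactness, for every $z=(x,t)\in\mathcal D$ and rational $s<t$, some path of $\X$ starts at time $s$ and visits $z$. It equals $\gamma_z^s$ by Lemma~\ref{lem:compatible}(ii). With \eqref{eq:sandwich}, this gives $\X=\W^{(0)}$.
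\end{proof}

\section{BW convergence and capacity}\label{S.cap}

In this section we compare $u_n$ with the capacity and prove Theorems~\ref{thm:main} and~\ref{thm:jump}. We often drop the index $n$ when it is fixed.

\subsection{Gap duality}
On the line we approximate by flows of finite range. Let
\[
g^L(y):=\max\{-L,\min\{g(y),L\}\}\quad\text{for }y\in[-L,L),\qquad g^L(y):=y\quad\text{otherwise}.
\]
This map is non-decreasing and right-continuous, and $|g^L-\id|\le|\Delta|$. Let $\Phi^L$ be the flow it generates from the same Poisson process. A superscript $L$ denotes quantities attached to this flow.

\begin{lemma}\label{lem:approx}
For fixed $s\le t$ and $x$, $\Phi^L_{s,t}(x)\to\Phi_{s,t}(x)$ in probability as $L\to\infty$. In particular, the law of $\Phi$ is invariant under spatial translations.
\end{lemma}

The proof is in Appendix~\ref{app}. Since $\Delta\in L^2$ and $\id+\Delta$ is non-decreasing, $\Delta$ tends to zero at infinity. Hence $\int_\Xi(\nabla_ag-a)\,dy=0$, as a principal value on $\R$, and the two expressions in \eqref{eq:kernel} agree at $x=a$.

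For $a,d>0$, define the gap, the length of a preimage, and a smoothed hitting probability by
\[
D^a_t:=\Phi_{0,t}(a)-\Phi_{0,t}(0),\qquad Z^d_t:=\bigl|\Phi_{0,t}^{-1}\bigl((0,d)\bigr)\bigr|,\qquad u_n(t,d;a):=\E\bigl[1\wedge(Z_t^d/a)\bigr].
\]
The process $D^a$ is Markov, is absorbed at $0$, and has constant mean $a$. By right-continuity, $Z_t^d>0$ exactly when the range meets $(0,d)$. Therefore $u_n(t,d;a)\uparrow u_n(t,d)$ as $a\downarrow0$.

\begin{lemma}\label{lem:dual}
For $a,d>0$ and $t\ge0$,
\begin{equation}\label{eq:dual}
\E(D^a_t-d)_+=\E(a-Z^d_t)_+,\qquad\text{equivalently}\qquad a\,u_n(t,d;a)=\E[D_t^a\wedge d].
\end{equation}
The same holds for $\Phi^L$. The function $u_n(t,d;a)$ is non-increasing in $t$ and in $a$. For $a,d<2\pi$,
\begin{equation}\label{eq:smoothlimit}
\lim_{n\to\infty}u_n(t,d;a)=u(t,d;a):=\E\bigl[1\wedge(\beta^d_t/a)\bigr]\le u(t,d).
\end{equation}
\end{lemma}

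\begin{proof}
Write $\Phi=\Phi_{0,t}$. By Fubini's theorem and translation invariance,
\begin{align*}
\E(D^a_t-d)_+&=\int_\R\P\bigl(\Phi(0)\le y,\ \Phi(a)\ge y+d\bigr)\,dy\\
&=\int_\R\P\bigl(\Phi(x)\le0,\ \Phi(x+a)\ge d\bigr)\,dx=\E(a-Z_t^d)_+ .
\end{align*}
Subtracting both sides from $a$ gives the second form. Monotonicity in $t$ follows from Jensen's inequality, and monotonicity in $a$ from the definition.

By Proposition~\ref{prop:known}, $\E[D_t^a\wedge d]\to\E[\beta^a_t\wedge d]$. By Tanaka's formula, the limit equals $a\wedge d-\sigma^2\int_0^tp_s(a,d)\,ds$, where $p_s$ is the killed heat kernel. This is symmetric in $a$ and $d$, which proves \eqref{eq:smoothlimit}.
\end{proof}

In finite range, $D^a$ has bounded jumps and bounded jump rate. Its generator satisfies
\begin{equation}\label{eq:gen}
\mathcal LF(a)=\varrho\int_\Xi\bigl[F(\nabla_ag(y))-F(a)\bigr]\,dy,\qquad \mathcal L\bigl[(\cdot-x)_+\bigr](a)=a\,k(x,a),
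\end{equation}
where $a\,k(x,a)$ is read as $0$ at $a=0$. The next two propositions use \eqref{eq:gen} in the forward and in the backward Kolmogorov equation.

\begin{proposition}\label{prop:upper}
For $t\ge0$, $h,a,d>0$ and $0<\delta\le\eta$,
\begin{align}
u_n(t+h,d;a)&\le u_n(t,d;\eta)+h^{-1}\capa_n[\delta,\eta]+\delta/a,\label{eq:upper1}\\
u_n(t+h,d)&\le u_n(t,d;\eta)+h^{-1}\capa_n(0,\eta].\label{eq:upper2}
\end{align}
\end{proposition}

\begin{proof}
We first show that, for every $x>0$,
\begin{equation}\label{eq:occ}
\int_0^h\E\bigl[D^a_s\,k(x,D^a_s)\bigr]\,ds\le a .
\end{equation}
In finite range, the left side equals $\E(D_h^a-x)_+-(a-x)_+\le a$ by \eqref{eq:gen}. In general, if $b_L\to b>0$, then $\nabla_{b_L}g^L\to\nabla_bg$ almost everywhere. Fatou's lemma gives $\liminf_Lk^L(x,b_L)\ge k(x,b)$; for $x=b$ we use that the two expressions in \eqref{eq:kernel} agree. Lemma~\ref{lem:approx} and Fatou's lemma now yield \eqref{eq:occ}.

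Integrating \eqref{eq:occ} against admissible measures gives
\[
\int_0^h\E\bigl[D^a_s;\ \delta\le D_s^a\le\eta\bigr]\,ds\le a\capa_n[\delta,\eta].
\]
For $s\le h$, the Markov property and Lemma~\ref{lem:dual} give
\begin{align*}
a\,u_n(t+h,d;a)&=\E\bigl[D^a_s\,u_n(t+h-s,d;D^a_s)\bigr]\\
&\le a\,u_n(t,d;\eta)+\E\bigl[D_s^a;\ \delta\le D^a_s\le\eta\bigr]+\delta .
\end{align*}
Averaging over $s\in[0,h]$ proves \eqref{eq:upper1}. Letting $\delta\downarrow0$ and then $a\downarrow0$ proves \eqref{eq:upper2}.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $v_n(d):=\int_0^\infty e^{-t}u_n(t,d)\,dt$. If $v_n(d)<1$, then
\[
\capa_n(0,d]\le\frac{v_n(d)}{1-v_n(d)} .
\]
\end{proposition}

\begin{proof}
Let $G:=\int_0^\infty e^{-t}\P(Z_t^d\in\cdot)\,dt$ and $w(a):=\int_0^\infty e^{-t}u_n(t,d;a)\,dt$. The function $w$ is non-increasing and bounded by $v:=v_n(d)$.

Suppose first that the flow has finite range. Put $F_t(a):=\E(D^a_t-d)_+=\E(a-Z_t^d)_+$. The backward equation and \eqref{eq:gen} give
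\[
\partial_tF_t(a)=\mathcal LF_t(a)=a\,\E\,k(Z_t^d,a).
\]
For $a\le d$ we have $F_0(a)=0$. Multiplying by $e^{-t}$ and integrating by parts, we obtain
\begin{equation}\label{eq:equilibrium}
\int k(x,a)\,G(dx)=\frac1a\int_0^\infty e^{-t}F_t(a)\,dt=1-w(a),\qquad 0<a\le d .
\end{equation}
Since $k(0,a)=0$ and $G((0,\infty))=v$, the restriction of $G/(1-v)$ to $(0,\infty)$ proves the claim.

Now take a general flow on $\R$. Fix $0<2\eps<\delta\le d$ and let $a\in[\delta,d]$. The integrands defining $k^L(x,a)$ and $k(x,a)$ agree when $y$ and $y+a$ both lie in $[-L+j,L-j)$. The former vanishes when both lie to one side of $[-L,L)$. The remaining $y$ form a set of length at most $2(j+d)$, on which $|\nabla_ag^L-a|\to0$ uniformly as $L\to\infty$. Hence
\[
k^L(x,a)\le k(x,a)+o(1)\quad\text{uniformly in }x\ge0,\ a\in[\delta,d].
\]
For $x<\eps$ we have $(x-\nabla_ag)_+\le4\eps a^{-2}(\nabla_ag-a)^2$, so $k(x,a)\le16\eps K(0)\delta^{-3}$. Applying \eqref{eq:equilibrium} to $\Phi^L$ therefore gives
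\[
\int_{[\eps,\infty)}k(x,a)\,G^L(dx)\ge1-w^L(\eps)-16\eps K(0)\delta^{-3}-o(1),\qquad G^L([\eps,\infty))\le w^L(\eps).
\]
By \eqref{eq:dual} and Lemma~\ref{lem:approx}, $w^L(\eps)\to w(\eps)\le v$. Letting $L\to\infty$ and then $\eps\downarrow0$ gives $\capa_n[\delta,d]\le v/(1-v)$ for every $\delta$.
\end{proof}

\subsection{Capacity of intermediate scales}
The next estimate holds for all localized disturbance flows.

\begin{lemma}\label{lem:log}
There is $C<\infty$ such that, for all large $n$ and $0<\delta\le\eta\le1$,
\[
\capa_n[\delta,\eta]\le C\Bigl(\eta^2+j_n^2\log\frac{4\eta}{\delta}\Bigr).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: gaps above the disturbance scale.} There is $B\ge4$ such that, for all large $n$,
\begin{equation}\label{eq:Q}
2\bigl(K_n(0)-K_n(a)\bigr)\ge\sigma^2\qquad\text{for }b_n:=Bj_n\le a\le\pi .
\end{equation}
Otherwise (L2) gives a subsequence $n_i$ and points $a_i\le\pi$ with $a_i/j_{n_i}\to\infty$ and $K_{n_i}(a_i)\ge\sigma^2/4$. After thinning the subsequence, $a_i\wedge\sqrt{j_{n_i}}$ decreases to zero. The sequence $c_n:=a_i\wedge\sqrt{j_{n_i}}$ for $n_i\le n<n_{i+1}$ then contradicts (L3).

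For $a$ as in \eqref{eq:Q}, $k_n(x,a)$ vanishes unless $|x-a|\le2j_n\le a/2$. Hence
\begin{equation}\label{eq:bigscale}
\int_{a/2}^{2a}k_n(x,a)\,dx=\frac{\varrho_n}{2a}\int_\Xi(\nabla_ag_n-a)^2\,dy\ge\frac{\sigma^2}{2a}.
\end{equation}

\textbf{Step 2: a scaling inequality.} For an integer $N\ge1$,
\[
\nabla_{Na}g_n(y)-Nx=\sum_{i=0}^{N-1}\bigl(\nabla_ag_n(y+ia)-x\bigr).
\]
Taking positive or negative parts and integrating gives $k_n(Nx,Na)\le k_n(x,a)$. For $0<a\le1$, take $N=\lceil b_n/a\rceil$, so that $b_n\le Na\le a+b_n$. Applying \eqref{eq:bigscale} at $Na$ yields
\[
\int_{a/2}^{2a}k_n(x,a)\,dx\ge\frac{\sigma^2}{2N^2a}\ge\frac{\sigma^2a}{2(a+b_n)^2}.
\]

\textbf{Step 3: an admissible measure.} On $[a/2,2a]$ we have $(x+b_n)^2/x\ge(a+b_n)^2/(8a)$. So the measure with density $16\sigma^{-2}(x+b_n)^2/x$ on $[\delta/2,2\eta]$ is admissible for $[\delta,\eta]$. Its mass satisfies the stated bound.
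\end{proof}

Capacity is monotone in the interval, and it is subadditive because admissible measures can be added. For fixed $0<\eta\le1$ and large $n$, Lemma~\ref{lem:log} thus gives
\begin{equation}\label{eq:compare}
\cc_n\le\capa_n(0,\eta]\le\cc_n+C\eta^2+o(1).
\end{equation}
Moreover, if $\delta_n\to0$ and $j_n^2\log\delta_n\to0$, then \eqref{eq:upper1} with $a=\delta_n$ and $\delta=\delta_n^2$ gives
\begin{equation}\label{eq:contract}
u_n(t+h,d;\delta_n)\le u_n(t,d;\eta)+C\eta^2/h+o(1).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
By Proposition~\ref{prop:range}, statement (i) is equivalent to \eqref{eq:U}.

\smallskip\noindent\textbf{(ii)$\Rightarrow$(i).} For $0<h<t$, \eqref{eq:upper2}, \eqref{eq:smoothlimit} and \eqref{eq:compare} give
\[
\limsup_nu_n(t,d)\le u(t-h,d)+C\eta^2/h .
\]
Let $\eta\downarrow0$ and then $h\downarrow0$.

\smallskip\noindent\textbf{(i)$\Rightarrow$(ii).} By \eqref{eq:U}, $\limsup_nv_n(d)\le\int_0^\infty e^{-t}u(t,d)\,dt$, which tends to zero with $d$. Proposition~\ref{prop:lower} and \eqref{eq:compare} give $\cc_n\to0$.

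\smallskip\noindent\textbf{(i)$\Rightarrow$(iii).} Since $\P(0<Z_t^d\le\eta/2)\le2\{u_n(t,d)-u_n(t,d;\eta)\}$, \eqref{eq:U} and \eqref{eq:smoothlimit} imply $\P(0<Z^d_t\le j_n)\to0$. Let $\mathcal R_n$ be a mesh of $[0,1]$ with spacing at most $j_n$, containing both endpoints and $O(1/j_n)$ points.

Cover $[-R,R]$ by finitely many open intervals of length $d$. With probability tending to one, the preimage of each under $\Phi^n_{0,t}$ is empty or is an interval longer than $j_n$. If such an interval meets $[0,1]$, it contains a point of $\mathcal R_n$. So the supremum in \eqref{eq:cover} is at most $d$, unless $\Phi^n_{0,t}([0,1])\not\subset[-R,R]$. The last event has probability $O(R^{-2})$ by Chebyshev's inequality. Since $R$ and $d$ are arbitrary, \eqref{eq:cover} follows.

\smallskip\noindent\textbf{(iii)$\Rightarrow$(i).} Fix $0<h<t$, $0<d\le1$, $0<\eps<1$ and an integer $R\ge4$. The set $\mathcal R_n$ is independent of $\Phi:=\Phi^n_{0,t}$. By Fubini's theorem we may therefore take it deterministic, with $|\mathcal R_n|\le M_n$, keeping \eqref{eq:cover} for this $t$. By translation invariance, a union $\mathcal R_n'$ of $2R$ translates satisfies \eqref{eq:cover} with $[-R,R]$ in place of $[0,1]$. On $\T$ we lift $\mathcal R_n'$ periodically. In both cases, an interval of length $2$ contains at most $2RM_n$ of its points.

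Let $U$ be an independent uniform variable on $[0,1]$, and consider the interval
\[
A:=\Phi^{-1}\bigl((U-\eps,U+d+\eps)\bigr).
\]
Outside an event of probability $O(R^{-2})+o(1)$, we have $\Phi(-R)\le0$ and $\Phi(R)\ge2$, and the covering error is less than $\eps$. In that case, if the range of $\Phi$ meets $(U,U+d)$, then $A$ meets $\mathcal R'_n$.

By translation invariance, $A-U$ is independent of $U$, and $|A|$ has the law of $Z_t^{d+2\eps}$. With $\delta_n:=j_n/M_n$, conditioning on $A-U$ gives
\[
\P\bigl(A\cap\mathcal R'_n\ne\varnothing,\ |A|\le\delta_n\bigr)\le2RM_n\delta_n\to0 .
\]
Also $\P(|A|>\delta_n)\le u_n(t,d+2\eps;\delta_n)$, and $j_n^2\log\delta_n\to0$ by \eqref{eq:M}. Hence \eqref{eq:contract} and \eqref{eq:smoothlimit} give
\[
\limsup_nu_n(t,d)\le u(t-h,d+2\eps)+C\eta^2/h+O(R^{-2}).
\]
Letting $\eta\downarrow0$, then $h,\eps\downarrow0$ and $R\to\infty$, we obtain \eqref{eq:U}.

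\smallskip\noindent\textbf{Parts (b) and (c).} If $\cc_n\to\infty$, Proposition~\ref{prop:lower} and \eqref{eq:compare} force $v_n(d)\to1$. As $u_n$ is non-increasing in $t$, this gives $u_n(t,d)\to1$ for all $t$. Conversely, \eqref{eq:upper2} with $t=0$, $d=1/2$ and $\eta=1$ gives
\[
\capa_n(0,1]\ge h\bigl(u_n(h,1/2)-1/2\bigr)\qquad\text{for every }h>0 .
\]
If $u_n\to1$, then \eqref{eq:compare} shows that $\cc_n\to\infty$. Proposition~\ref{prop:range}(b) now proves (b). Part (c) follows from (a) and (b) applied along subsequences. \qed

\subsection{Proofs of Theorem~\ref{thm:jump} and Corollary~\ref{cor:fixed}}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
Write $J_p:=g(p)-g(p-)$. Then
\[
(\nabla_ag(y)-x)_+\ge\sum_{p\in(y,y+a]}(J_p-x)_+ .
\]
Integrating in $y$ gives $k_n(x,a)\ge\lambda_n(x)$ for all $a\le x$. A point mass at $x$ therefore shows that $\capa_n(0,x]\le1/\lambda_n(x)$. Lemma~\ref{lem:log} on $[x,j_n]$ completes the upper bound.

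Suppose that $\Delta_n$ has total variation $V<\infty$ and that $\cc_n<c<\infty$. Since $\int|\nabla_ag-a|\le aV$, we have $k_n\le\varrho_nV$. Moreover, $k_n(\cdot,a)$ is continuous and vanishes at $0$ and at infinity. Take admissible measures for $[\delta,j_n]$ of mass at most $c$, and let $m$ be a vague limit point on $(0,\infty)$ as $\delta\downarrow0$. Then $|m|\le c$ and $\int k_n(x,a)\,m(dx)\ge1$ for all $a\in(0,j_n]$.

Fix $x>0$. For small $a$, the non-atomic part of $dg$ gives mass at most $x$ to every interval of length $a$. Then $(\nabla_ag(y)-x)_+\le\sum_{p\in(y,y+a]}J_p$, so $k_n(x,a)\le\lambda_n(0)$. Letting $a\downarrow0$ and using the reverse Fatou lemma, we get $1\le c\lambda_n(0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Take $j_n=\|g-\id\|_\infty/n$. We have $K_n(h)=K_1(nh)$, and $K_1$ vanishes at infinity, so Definition~\ref{def:ldf} holds. Since $k_n(x,a)=n^2k_1(nx,na)$, we have $\cc_n=n^{-2}\cc_1$. Theorem~\ref{thm:main} gives the limit $\W$ if $\cc_1<\infty$ and $\W^{(0)}$ otherwise. The last two statements follow from Theorem~\ref{thm:jump} and $\lambda_n(x/n)=n^2\lambda_1(x)$.
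\end{proof}

\section{Convergence to the pruned webs}\label{S.pruned}

We now assume the hypotheses of Theorem~\ref{thm:pruned}. For $\lambda\in\{0,\infty\}$, convergence follows from Theorems~\ref{thm:main} and~\ref{thm:jump}. So let $0<\lambda<\infty$.

\subsection{Marked backward trajectories}
For $a<b$ in $\mathbb D$ and rational $t$, let $S(a,b,t)$ be the largest time of a mark lying on both real-valued paths $\hat\omega_{(a,t)}$ and $\hat\omega_{(b,t)}$. Set $S(a,b,t)=-\infty$ if there is none.

\begin{proposition}\label{prop:marks}
After passing to a further subsequence, the coupling of Subsection~\ref{SS.criteria} can be extended by marks as in Definition~\ref{def:pruned} so that a.s., for all rational $s<t$ and all $a<b$ in $\mathbb D$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $s>S(a,b,t)$, some $\omega\in\X$ has $\sigma_\omega=s$ and $\omega(t)\in[a,b]$;
\item if $s<S(a,b,t)$, no $\omega\in\X$ has $\sigma_\omega<s$ and $\omega(t)\in(a,b)$.
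\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: backward trajectories.} Let $f_{n,\theta}(x):=\min\{y:g_{n,\theta}(y)\ge x\}$. For $z=(x,t)\in\mathcal D$, define $Y_z^n$ by starting from $x$ at time $t_n$ and applying the maps $f_{n,\theta}$ in decreasing order of time. As the range is finite, this process has finitely many jumps in bounded time, and $Y_z^n(s_n)=\min\{y:\Phi^n_{s_n,t_n}(y)\ge x\}$. Hence, for $\eps>0$,
\begin{equation}\label{eq:HY}
H_n(s,t,(a,b))\subset\bigl\{Y^n_{(a,t)}(s_n)<Y^n_{(b,t)}(s_n)\bigr\}\subset H_n(s,t,(a-\eps,b)).
\end{equation}

Say that a trajectory is \emph{marked} at a disturbance if, just before $f_{n,\theta}$ is applied, it lies in an interval $(g_{n,\theta}(p-),g_{n,\theta}(p))$. Let $N_z^n$ be the point process of the marked times of $Y^n_z$. In reversed time, $(Y_z^n,N_z^n)$ is a compound Poisson process for the backward filtration of $\mathcal P_n$, and $N^n_z$ has rate $\lambda_n(0)$.

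A mark is \emph{joint} for two trajectories if they lie in the same such interval. At distance $x\ge0$, joint marks occur at rate $\lambda_n(x)$. Almost surely, two distinct trajectories merge exactly at their first joint mark.

If $s<t$ is rational and $y<\hat\omega_z(s)<y'$ with $y,y'\in\mathbb D$, then $\omega_{(y,s)}(t)<x<\omega_{(y',s)}(t)$. Thus $y\le Y^n_z(s_n)\le y'$ for large $n$, and so $Y_z^n(s_n)\to\hat\omega_z(s)$. L\'evy processes with convergent marginals are tight. We may therefore arrange that, a.s.\ for all $z$, $Y^n_z\to\hat\omega_z$ locally uniformly and $N_z^n\to N_z$ vaguely. Each $N_z$ is a Poisson process of rate $\lambda$. The increments of $(\hat\omega_z,N_z)$ below any fixed time are independent of all these processes above that time, because this holds for every $n$.

\smallskip\noindent\textbf{Step 2: marks below a meeting time.} Fix $z,z'\in\mathcal D$, and let $T$ be the meeting time of $\hat\omega_z$ and $\hat\omega_{z'}$. It is predictable in reversed time, so a.s.\ it belongs to neither $N_z$ nor $N_{z'}$. Fix rationals $s'<s$ below both starting times.

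If the two trajectories are within distance $d$ at time $s$, their distance at time $s-h$ is stochastically at most $Z_h^{2d}$. At distance $x$, marks that are not joint occur at rate at most $2(\lambda_n(0)-\lambda_n(x))$. The conditional expected number of them in $[s',s]$ is thus at most
\[
2(s-s')\bigl(\lambda_n(0)-\lambda_n(\delta_n)\bigr)+2\lambda_n(0)\int_0^{s-s'}u_n(h,2d;\delta_n)\,dh .
\]
By \eqref{eq:contract} with $t=0$, the upper limit of this quantity is at most
\[
2\lambda\int_0^{s-s'}1\wedge\bigl(2d/\eta+C\eta^2/h\bigr)\,dh,
\]
which vanishes as $d\downarrow0$ and then $\eta\downarrow0$. On $\{T\ge s\}$, the distance at time $s$ tends to zero. So, along a further subsequence, the following holds a.s.\ for all $z,z',s',s$: if $T\ge s$, then for large $n$ every mark of either trajectory in $[s',s]$ is joint. In particular, $N_z=N_{z'}$ below $T$.

\smallskip\noindent\textbf{Step 3: the law of the marks.} The discontinuities of $g_n$ lie in a set of vanishing diameter. Hence two trajectories can be marked at the same time only if their distance in $\Xi$ is $o(1)$. Since the intensities are bounded in a common filtration, the probability of two distinct marked times within $\eps$ of each other in a bounded interval is $O(\eps)$. It follows that $N_z$ and $N_{z'}$ have no common point before the two dual paths meet in $\Xi$.

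Take finitely many points of $\mathcal D$, ordered by decreasing time. When a dual path first meets an earlier one in $\Xi$, continue it and its point process with an independent Brownian motion and Poisson process. We obtain Brownian motions with zero covariations and Poisson processes without common jumps, all in one filtration. By the L\'evy--Watanabe characterization \cite[Theorem II.6.3]{IW}, such processes are mutually independent.

So, given finitely many dual paths, the $N_z$ form a Poisson process of intensity $\lambda\ell$ on their union. Increasing the finite family gives the same statement conditionally on the whole dual web, which determines $\W$.

\smallskip\noindent\textbf{Step 4: conclusion.} If $s>S(a,b,t)$, the marked times of $Y^n_{(a,t)}$ above $s_n$ converge to times at which the two dual paths are apart. So for large $n$ the two trajectories have not merged by time $s_n$. Then \eqref{eq:HY}, (R2) and compactness give (i). If $s<S(a,b,t)$, then for large $n$ there is a mark near time $S(a,b,t)$, and it is joint by Step 2. Now \eqref{eq:HY} and (R1) give (ii).
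\end{proof}

\subsection{Proof of Theorem~\ref{thm:pruned}}
We first show that paths may leave the dual web at a mark.

\begin{lemma}\label{lem:extreme}
Almost surely the following holds. Let $w=(y,r)$ be a mark on $\hat\omega_z$, and let $s<r$ be such that $\hat\omega_z$ has no mark with time in $(s,r)$. Among the compatible paths that start at time $s$ and visit $w$, there is a smallest one $\gamma^-$ and a largest one $\gamma^+$. Both belong to $\W^{(\lambda)}$, and both agree with $\hat\omega_z$ on $[s,r]$.
\end{lemma}

\begin{proof}
First let $w=(\hat\omega_z(r),r)$ for a deterministic $r$ below the time of $z$. By (W2) for the dual web, only one dual path starts from $w$. By equicontinuity, we can choose $z_i\in\mathcal D$ with times below $r$, depending only on the web, such that $z_i\to w$ and $\omega_{z_i}(r)<y$.

The paths $\hat\omega_{z_i}$ converge to the dual path from $w$. By the local finiteness in (W1), they merge with $\hat\omega_z$ at times tending to $r$. Given the web, the probability that $\hat\omega_{z_i}$ carries a mark before it merges therefore tends to zero. So a.s.\ there is no such mark for infinitely many $i$. By the Mecke formula \cite[Theorem 4.1]{LP}, a sequence with these properties exists a.s.\ for every mark $w$.

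For those $i$, when large, we have $\tau_{z_i}\le s$ and thus $\gamma_{z_i}^s\in\W^{(\lambda)}$. Let $\gamma^-$ be a limit point of these paths. It agrees with $\hat\omega_z$ on $[s,r]$. Since $\gamma_{z_i}(r)<y$, every compatible path through $w$ lies above $\gamma_{z_i}$, hence above $\gamma^-$. The construction of $\gamma^+$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pruned}]
We show that $\X=\W^{(\lambda)}$ in the coupling of Proposition~\ref{prop:marks}.

Let $z=(x,t)\in\mathcal D$ and let $s\in(\tau_z,t)$ be rational. For $a<x<b$, a mark on both $\hat\omega_{(a,t)}$ and $\hat\omega_{(b,t)}$ lies on $\hat\omega_z$, so $S(a,b,t)\le\tau_z<s$. By Proposition~\ref{prop:marks}(i), compactness and Lemma~\ref{lem:compatible}(ii), $\gamma^s_z\in\X$. Together with $\W\subset\X$, this gives $\W^{(\lambda)}\subset\X$.

Conversely, suppose that $\omega\in\X$ and $\omega^s\notin\W^{(\lambda)}$ for some rational $s>\sigma_\omega$. Among the paths of $\W^{(\lambda)}$ starting at time $s$, let $\omega^-$ be the largest below $\omega^s$ and $\omega^+$ the smallest above it. They differ, so some $z\in\mathcal D$ with time greater than $s$ lies strictly between them. Then $\gamma_z^s\notin\W^{(\lambda)}$, so $\hat\omega_z$ has a mark above time $s$. Let $w=(y,r)$ be the lowest such mark, and take $\gamma^\pm$ from Lemma~\ref{lem:extreme}.

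We have $\gamma^-\le\gamma_z^s\le\gamma^+$, and $\gamma^\pm\in\W^{(\lambda)}$. The choice of $\omega^\pm$ therefore forces
\[
\gamma^-\le\omega^-\le\omega^s\le\omega^+\le\gamma^+ .
\]
In particular, $\omega=\gamma^-=\gamma^+$ on $[s,r]$.

Suppose that $\gamma^-(t)<a<\omega(t)<b<\gamma^+(t)$ for a rational $t>r$ and some $a,b\in\mathbb D$. The paths $\gamma_{(a,t)}$ and $\gamma_{(b,t)}$ are trapped between $\gamma^-$ and $\gamma^+$, so both visit $w$. Then $S(a,b,t)\ge r>s$, contrary to Proposition~\ref{prop:marks}(ii).

Hence $\omega(t)\in\{\gamma^-(t),\gamma^+(t)\}$ for every rational $t>r$. By their construction, $\gamma^\pm$ are web paths after time $r$. By (W2) and Lemma~\ref{lem:compatible}(i), $\omega$ follows one of them from time $t$ on. Letting $t\downarrow r$ gives $\omega^s\in\{\gamma^-,\gamma^+\}\subset\W^{(\lambda)}$, a contradiction. Thus $\X=\W^{(\lambda)}$, and $\X_n\dto\W^{(\lambda)}$.

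Example~\ref{ex:all} realizes every $\lambda$. To distinguish the laws, fix $z=(x,t)\in\mathcal D$. For $a<x<b$ close to $x$ we have $S(a,b,t)=\tau_z$. By Proposition~\ref{prop:marks}(ii), the earliest starting time of a path of $\W^{(\lambda)}$ through $z$ is exactly $\tau_z$. The variable $t-\tau_z$ is exponential with rate $\lambda$. The corresponding variable is $0$ for $\W$ and $\infty$ for $\W^{(0)}$.
\end{proof}

\section{Hastings--Levitov(0) and sharpness}\label{S.ex}

\subsection{Proof of Theorem~\ref{thm:HL}}
We use the following facts from \cite[Section 4, Proposition 4.3 and its proof]{NT12}. The map $h_n$ is odd away from its jumps. It jumps from $-q_n$ to $q_n$ at $0$, where $q_n\ge\eps_n/8$. It is constant on $(0,p_n]$, and it maps $(p_n,2\pi-p_n)$ homeomorphically onto $(q_n,2\pi-q_n)$. Moreover,
\begin{equation}\label{eq:NT}
|h_n(y)-y|\le\frac{C\eps_n^2}{|y|\vee\eps_n}\quad(|y|\le\pi),\qquad\varrho_n\asymp\eps_n^{-3}.
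\end{equation}
The first bound passes to $h_n^\leftarrow$ with a larger constant. Also $h_n-\id$ and $\id-h_n^\leftarrow$ have the same distribution on $\T$, because $h_n(y)>y+r$ and $h_n^\leftarrow(y+r)<y$ are equivalent for almost every $(y,r)$.

So both flows have zero drift, $K_n(0)=1$ and $j_n=C\eps_n$. By \eqref{eq:NT} and the Cauchy--Schwarz inequality, $|K_n(h)|\le C(\eps_n/d_\T(h,0))^{1/2}$, which gives (L3).

For $g_n=h_n$ we have $\lambda_n(\eps_n/8)\ge\varrho_n\eps_n/8$. Theorem~\ref{thm:jump} gives $\cc_n=O(\eps_n^2)$, and Theorem~\ref{thm:main} proves (a).

The map $h_n^\leftarrow$ is continuous except for jumps of size $p_n$ at $\pm q_n$, and $q_n\to0$. Thus $\lambda_n(0)=2\varrho_np_n$ and $\lambda_n(0)-\lambda_n(\eps_n^4)\le2\varrho_n\eps_n^4\to0$. Theorem~\ref{thm:pruned}, applied along subsequences, proves (b). \qed

\subsection{Two examples}
Let $\Xi=\T$ and $\varrho_n=n^3$. Fix a nonzero odd $C^1$ function $\varphi$ supported in $[-1,1]$ with $|\varphi'|\le1/2$. Let $\varphi_n$ be the periodic extension of $\varphi(ny)/n$ from $[-\pi,\pi]$. In both examples, $\Delta_n$ is odd almost everywhere and $\|\Delta_n-\varphi_n\|_\infty=O(n^{-2})$. Hence
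\[
K_n(h)=\int_\R\varphi(y)\varphi(y+nh)\,dy+o(1)\quad\text{uniformly in }|h|\le\pi,
\]
and Definition~\ref{def:ldf} holds with $j_n=1/n$ for large $n$.

\begin{example}[Every pruned web occurs]\label{ex:all}
Let $g_n=\id+\varphi_n+\psi_n$, where $\psi_n$ is periodic and $\psi_n(\pi+y)=\operatorname{sgn}(y)(b_n-|y|)_+$ for $|y|\le\pi$, with $\operatorname{sgn}(0)=1$. There is one jump, of size $2b_n$. Take $b_n=\lambda/(2n^3)$ if $\lambda<\infty$, and $b_n=n^{-2}$ if $\lambda=\infty$. The hypotheses of Theorem~\ref{thm:pruned} hold with $\delta_n=n^{-4}$.
\end{example}

\begin{example}[The covering bound is optimal]\label{ex:round}
Let $M_n\ge n^4$ be integers and put $\alpha_n:=2\pi/M_n$. Let $[y]$ be the nearest point of $\alpha_n\Z$, with ties rounded up, and take
\[
g_n(y):=[y]+\varphi_n([y]).
\]
Every step of every $g_{n,\theta}$ contains a point of $\alpha_n\Z$. So \eqref{eq:cover} holds with the $M_n$ points of this lattice, with zero error once a disturbance has occurred. We claim that
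\[
\cc_n\asymp n^{-2}\log M_n .
\]

There are $M_n$ jumps, each of size at least $\alpha_n/2$, so $\lambda_n(\alpha_n/4)\ge\pi n^3/2$. Theorem~\ref{thm:jump} gives the upper bound. For the lower bound, let $n\ge8$ and $n\alpha_n\le a\le1/n$. For $|y|\le\pi$,
\[
|\nabla_ag_n(y)-a|\le\tfrac a2\mathbf 1_{\{|y|\le2/n\}}+2\alpha_n\le\tfrac34a .
\]
Hence $k_n(x,a)\le Cn^2\mathbf 1_{\{a/4\le x\le2a\}}$. If $m$ is admissible for $[n\alpha_n,1/n]$, integration against $da/a$ gives $\log(1/(n^2\alpha_n))\le Cn^2|m|$. This proves the claim.

Thus $\X_n\dto\W$ if and only if $\log M_n=o(j_n^{-2})$, and $\X_n\dto\W^{(0)}$ if and only if $j_n^2\log M_n\to\infty$. In particular, \eqref{eq:M} cannot be relaxed, and the logarithmic term in Theorem~\ref{thm:jump} has the right order.
\end{example}

\appendix
\section{Proof of Lemma~\ref{lem:approx}}\label{app}

The argument is a Poisson version of the use of chaos expansions to identify flows driven by a given noise, as in \cite{LJR}. Let $\Phi^{[R]}$ denote the compositions restricted to $|\theta|\le R$. Let $X$ be the L\'evy process with exponent
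\[
\psi(\zeta):=\varrho\int_\R\bigl(e^{i\zeta\Delta(y)}-1-i\zeta\Delta(y)\bigr)\,dy .
\]

For both families $\Phi^L$ and $\Phi^{[R]}$, a trajectory whose starting point tends to $x$ converges in law, after any fixed duration $r$, to $x+X_r$. For $\Phi^L$, this holds because $g^L-\id\to\Delta$ in $L^2$ and $\int(g^L-\id)\to0$.

For $\Phi^{[R]}$, the drift at position $y$ is $\varrho\int_{y-R}^{y+R}\Delta$, which tends to zero locally uniformly, and the variance rate is at most $K(0)$. By Doob's inequality, the trajectory stays in a large compact set with high probability. The symbol $\varrho\int_{y-R}^{y+R}(e^{i\zeta\Delta}-1)$ converges to $\psi(\zeta)$ locally uniformly in $y$. Dynkin's formula for $e^{i\zeta y}$ then gives convergence of the characteristic functions.

Now add points $(t_1,\theta_1),\dots,(t_k,\theta_k)$ to the Poisson process, with $s<t_1<\dots<t_k<t$. For almost every $(\theta_1,\dots,\theta_k)$, the position at time $t$ of the trajectory from $(x,s)$ has the same limit law for both families. The limit moves as $X$ and is mapped by $g_{\theta_l}$ at time $t_l$. This follows by induction on $l$. Indeed, $g$ has countably many discontinuities, so for almost every $\theta_l$ the limiting position just before $t_l$ is a.s.\ a continuity point of $g_{\theta_l}$.

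Let $\phi$ be bounded and continuous. Let $V$ be a polynomial in the numbers of Poisson points in finitely many bounded subsets of $(s,t]\times\R$. By the multivariate Mecke formula \cite[Theorem 4.4]{LP} and dominated convergence,
\[
\lim_{L\to\infty}\E\bigl[V\phi(\Phi^L_{s,t}(x))\bigr]=\lim_{R\to\infty}\E\bigl[V\phi(\Phi^{[R]}_{s,t}(x))\bigr]=\E\bigl[V\phi(\Phi_{s,t}(x))\bigr].
\]
Such $V$ are dense among the square-integrable functionals of the Poisson points in $(s,t]\times\R$. As a limit in probability, $\Phi_{s,t}(x)$ is a functional of these points. Hence $\phi(\Phi^L_{s,t}(x))\to\phi(\Phi_{s,t}(x))$ weakly in $L^2$. Taking $\phi=\tanh$ and $\phi=\tanh^2$ gives $\tanh\Phi^L_{s,t}(x)\to\tanh\Phi_{s,t}(x)$ in $L^2$, and thus convergence in probability.

The law of each $\Phi^L$ is translation invariant. So are the finite-dimensional distributions of $\Phi$, and by right-continuity these determine the laws of the maps. \qed

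\begin{thebibliography}{99}

\bibitem{Arr} R.~Arratia, \emph{Coalescing Brownian motions on the line}, Ph.D. thesis, University of Wisconsin--Madison, 1979.

\bibitem{CLPZ} G.~Chen, X.~Li, E.~B. Procaccia and Y.~Zong, \emph{A Brownian web invariance principle: Localized disturbance flows and Hastings--Levitov(0)}, arXiv:2611.22175, 2026.

\bibitem{CMT} D.~Coupier, J.-F. Marckert and V.~C. Tran, \emph{Directed, cylindric and radial Brownian webs}, Electron. J. Probab. 24 (2019), no.~20.

\bibitem{FINR} L.~R.~G. Fontes, M.~Isopi, C.~M. Newman and K.~Ravishankar, \emph{The Brownian web: characterization and convergence}, Ann. Probab. 32 (2004), 2857--2883.

\bibitem{FINR06} L.~R.~G. Fontes, M.~Isopi, C.~M. Newman and K.~Ravishankar, \emph{Coarsening, nucleation, and the marked Brownian web}, Ann. Inst. H. Poincar\'e Probab. Statist. 42 (2006), 37--60.

\bibitem{FN} L.~R.~G. Fontes and C.~M. Newman, \emph{The full Brownian web as scaling limit of stochastic flows}, Stoch. Dyn. 6 (2006), 213--228.

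\bibitem{FS} N.~Freeman and J.~M. Swart, \emph{Weaves, webs and flows}, arXiv:2302.02773.

\bibitem{IW} N.~Ikeda and S.~Watanabe, \emph{Stochastic Differential Equations and Diffusion Processes}, 2nd ed., North-Holland, 1989.

\bibitem{Kol} V.~N. Kolokoltsov, \emph{Stochastic monotonicity and duality of $k$th order with application to put-call symmetry of powered options}, arXiv:1405.3894.

\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{LJR} Y.~Le Jan and O.~Raimond, \emph{Integration of Brownian vector fields}, Ann. Probab. 30 (2002), 826--873.

\bibitem{NRS} C.~M. Newman, K.~Ravishankar and R.~Sun, \emph{Convergence of coalescing nonsimple random walks to the Brownian web}, Electron. J. Probab. 10 (2005), 21--60.

\bibitem{NT12} J.~Norris and A.~Turner, \emph{Hastings--Levitov aggregation in the small-particle limit}, Comm. Math. Phys. 316 (2012), 809--841.

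\bibitem{NT15} J.~Norris and A.~Turner, \emph{Weak convergence of the localized disturbance flow to the coalescing Brownian flow}, Ann. Probab. 43 (2015), 935--970.

\bibitem{SSS} E.~Schertzer, R.~Sun and J.~M. Swart, \emph{The Brownian web, the Brownian net, and their universality}, in Advances in Disordered Systems, Random Processes and Some Applications, Cambridge University Press, 2017, 270--368.

\bibitem{TW} B.~T\'oth and W.~Werner, \emph{The true self-repelling motion}, Probab. Theory Related Fields 111 (1998), 375--452.

\bibitem{Zong} Y.~Zong, \emph{Rates of convergence for localized disturbance flows and Hastings--Levitov(0)}, arXiv:2612.14606, 2026.

\end{thebibliography}

\end{document}
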